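\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem 1}
\newtheorem*{question}{Question}

\DeclareMathOperator{\av}{Av}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{Permutations avoiding 1324\\ and weighted chains of plane forests}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the growth rate of the class of permutations avoiding $1324$ is greater than $10.71$. The best lower bound known previously was $10.412$. We build $1324$-avoiders from long chains of interleaved plane forests and sum over the forests one at a time. At each step, what has been summed so far is bounded below by a weight that depends only on the vertex degrees and the number of trees in the last remaining forest. An explicit potential function shows that these weights would diverge if the growth rate were at most $10.71$. The numerical part of the proof can be checked with a pocket calculator.
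\end{abstract}

\section{Introduction}

A permutation \emph{contains} the pattern $1324$ if it has four entries $a,b,c,d$, occurring in that order, with $a<c<b<d$. Otherwise it \emph{avoids} $1324$. Write $\av(1324)$ for the class of avoiders and $S_n$ for the number of them of length $n$. By results of Arratia~\cite{Arratia} and of Marcus \& Tardos~\cite{MT}, the \emph{growth rate}
$$
\gr(\av(1324)) \;=\; \lim_{n\to\infty} S_n^{1/n}
$$
exists and is finite. Up to symmetry, $1324$ is the only pattern of length four for which this limit is unknown. From the values of $S_n$ for $n\leq50$, Conway, Guttmann \& Zinn-Justin~\cite{CGZ} estimate it to be $11.600\pm0.003$.

The upper bound of $16$ due to Claesson, Jel\'inek \& Steingr\'imsson~\cite{CJS} was lowered to $13.74$ by B\'ona~\cite{Bona}, and then to $13.5$ by Bevan, Brignall, Elvey Price \& Pantone~\cite{BBEP}. Brignall~\cite{Brignall} has recently obtained $13.167248$.

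In the other direction, Albert, Elder, Rechnitzer, Westcott \& Zabrocki~\cite{AERWZ} proved a lower bound of $9.47$. Bevan~\cite{Bevan} reached $9.81$ by interleaving a sequence of plane trees, which he analysed using {\L}ukasiewicz paths. The authors of~\cite{BBEP} showed that every $1324$-avoider can be drawn in a descending staircase of cells. They enumerated the two-cell configurations, called \emph{dominoes}, and joined dominoes by single connecting cells to obtain $10.271$. The present record is $10.412263$, due to Norton~\cite{Norton}, who relaxed the rule for the connecting cells and applied the Harris inequality. (Two larger values in earlier versions of~\cite{Norton} have been withdrawn.) Under unproved hypotheses, Frankl\'in~\cite{Franklin} obtains $10.418$, and Bostan, Elvey Price, Guttmann \& Maillard~\cite{BEGM} obtain $10.607$. Our result exceeds all of these values, including the withdrawn ones.

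\begin{thm}\label{thmMain}
$\gr(\av(1324)) > 10.71$.
\end{thm}

We take the staircase from~\cite{BBEP}, and the view of a $1324$-avoider as a system of interleaved trees encoded by {\L}ukasiewicz paths from~\cite{Bevan}. We do not use the enumeration of dominoes, and we have no connecting cells. Every cell is a plane forest, and all cells are treated alike.

Suppose that the last forest in the staircase carries a weight, made up of a factor for each tree and a factor for each vertex depending on its degree. The letters of its {\L}ukasiewicz word are then weighted independently, so we can sum over this forest and its interleavings with the preceding one. The result is a weight on the preceding forest, but a complicated one. We show that it may be replaced by a weight of the original simple form, so that the step can be repeated indefinitely. If the growth rate were small, the weights produced in this way would stay bounded. We show that they do not.

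Section~\ref{sectChains} describes the permutations we count. In Section~\ref{sectTransfer} we sum over the last forest, and in Section~\ref{sectAverage} we restore the form of the weight by averaging over certain subtrees. Section~\ref{sectBound} introduces a potential function that increases at every step, and deduces Theorem~\ref{thmMain}.

\section{Permutations built from forests}\label{sectChains}

All trees and forests are rooted and plane, and a forest may be empty. A forest $F$ has $|F|$ vertices and $c(F)$ trees. The \emph{degree} of a vertex is its number of children. Descendants and ancestors are always proper.

An \emph{interleaving} of a forest $F$ with a forest $F'$ is a linear order $\prec$ on the vertices of both, which restricts to preorder on $F$ and to postorder on $F'$. It is \emph{valid} if there are no four vertices
\begin{equation}\label{eqForbidden}
a\prec u\prec b\prec u'
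\qquad\text{with $u'$ a descendant of $u$ in $F$ and $a$ a descendant of $b$ in $F'$.}
\end{equation}
For example, if $F$ and $F'$ each consist of a root with one child, then five of the six interleavings are valid. A \emph{$k$-chain} is a sequence of forests $F_1,\ldots,F_k$ together with a valid interleaving of $F_i$ with $F_{i+1}$ for each $i<k$.

Chains are the staircase griddings of~\cite{BBEP}, written in the language of forests. We include a proof of the one fact about them that we need.

\begin{prop}\label{propChains}
There are at most $(n+1)^k S_n$ $k$-chains with $n$ vertices in total.
\end{prop}
\begin{proof}
Draw $F_i$ in column $\lceil i/2\rceil$ and row $\lfloor i/2\rfloor$ of a grid, with columns numbered from the left and rows from the top. For odd $i$, arrange its vertices from left to right in preorder and from top to bottom in postorder. For even $i$, exchange the two orders. If $F_i$ and $F_{i+1}$ share a column, merge them from left to right according to their interleaving. If they share a row, merge them from top to bottom. This gives the plot of a permutation. The chain can be recovered from the permutation and the numbers $|F_1|,\ldots,|F_k|$, so it suffices to show that the permutation avoids $1324$.

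In an odd cell, the points below and to the left of a vertex are its ancestors. These form an increasing sequence, so the cell avoids $213$. In an even cell, the ancestors of a vertex are the points above it and to its right, so the cell avoids $132$.

An occurrence of $1324$ lies in the rectangle spanned by its first and last points. If $j\geq i+2$, then $F_j$ is entirely below and to the right of $F_i$. Hence the occurrence lies within two consecutive cells $F_i$ and $F_{i+1}$. The even one of these is below or to the left of the odd one. It cannot contain all of the entries $1,3,2$, and the odd one cannot contain all of $3,2,4$. So each cell contains two entries.

If the cells share a column, then $3,4$ are in $F_i$ and $1,2$ are in $F_{i+1}$, and $(a,u,b,u')=(1,3,2,4)$ satisfies~\eqref{eqForbidden}. If they share a row, then $1,3$ are in $F_i$ and $2,4$ are in $F_{i+1}$, and $(a,u,b,u')=(4,3,2,1)$ satisfies~\eqref{eqForbidden}. Both cases contradict validity.
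\end{proof}

Two $k$-chains can be \emph{concatenated}, by concatenating corresponding forests and corresponding interleavings. The result is again a $k$-chain, since four vertices satisfying~\eqref{eqForbidden} would all have to come from the same one of the two chains.

We now describe how to add a forest to the end of a chain. A \emph{word} is a finite sequence of non-negative integers. The \emph{height} $\hgt(P)$ of a word $P$ is the sum of $1-j$ over its letters $j$. We call $P$ a \emph{forest word} if each of its non-empty prefixes has height at least $1$. The heights of the prefixes then form a {\L}ukasiewicz path in the sense of~\cite{Bevan}.

Listing the degrees in postorder is a bijection from forests to forest words, under which $c(F)$ is the height (see~\cite{FS}, Section~I.5). To invert it, keep a stack of trees, and on reading the letter $j$ replace the top $j$ trees by a single tree that has them as its principal subtrees. It follows that if a contiguous part of a forest word is itself a forest word, then every vertex in that part has all its descendants in that part.

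A \emph{filling} of a forest $F$ assigns a word $P_u$ to each vertex $u$. We think of the letters of $P_u$ as being placed immediately before $u$. The \emph{word of the filling} is the concatenation of all the $P_u$ in preorder. The \emph{inner word} of a vertex $u$ is the concatenation, in preorder, of the words assigned to the descendants of $u$. A filling is \emph{good} if every inner word is a forest word. Note that this places no restriction on the words assigned to roots.

\begin{prop}\label{propFilling}
Let $P$ be the word of a good filling of $F$. Suppose that $0^sP$ is a forest word, encoding the forest $F'$. Place the $s$ initial letters first, and the letters of each $P_u$ immediately before $u$. Then the resulting interleaving of $F$ with $F'$ is valid.
\end{prop}
\begin{proof}
If $u\prec b\prec u'$ with $u'$ a descendant of $u$, then $b$ belongs to the inner word of $u$. This is a forest word, so it contains every descendant $a$ of $b$. Hence $u\prec a$.
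\end{proof}

\section{Transfer of weights}\label{sectTransfer}

For the rest of the paper we fix
$$
x \;=\; 0.09337, \qquad\text{so that}\qquad 1/x>10.71 .
$$
A \emph{weighting} is a pair $w=(\phi,q)$, consisting of a real number $q\geq1$ and real numbers $\phi(j)\geq x$ for $j\geq0$. It gives a forest the weight
$$
w(F) \;=\; q^{c(F)}\prod_{u\in F}\phi(\deg u).
$$
We write $\Phi(t)=\sum_{j\geq0}\phi(j)\,t^j$, and for a word $P$ we write $\phi(P)$ for the product of $\phi(j)$ over its letters. Sums of non-negative terms are allowed to be infinite.

A non-negative function $f$ on forests is \emph{$(k,y)$-summable} if
$$
Z_k(f,y) \;=\; \sum_{k\text{-chains}} y^{|F_1|+\cdots+|F_{k-1}|}\,f(F_k) \;<\;\infty .
$$
Taking $F_1,\ldots,F_{k-1}$ to be empty, we see that this implies $\sum_F f(F)<\infty$.

Fix a weighting $w=(\phi,q)$. For $v\geq1$, let the \emph{value} of a word $P$ be $\phi(P)\,v^{\hgt(P)}$. The total value of all words is
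\begin{equation}\label{eqB}
B \;=\; \sum_{i\geq0}\big(v\,\Phi(1/v)\big)^i .
\end{equation}
For a tree $T$, let $M(T)$ be the total value of the words of those good fillings of $T$ that assign the empty word to the root. Define
$$
f_v(F) \;=\; \prod_{T\text{ a tree of }F} B\,x^{|T|}\,M(T).
$$
Thus $f_v(F)$ is $x^{|F|}$ times the total value of all good fillings of $F$.

The word of a good filling need not be a forest word, so $f_q$ counts some fillings that do not extend the chain. The next result says that this can be corrected by passing from $q$ to a suitable $v\geq q$. We use the Cram\'er--Chernoff theorem~\cite{Chernoff} in the following form: if $X_1,X_2,\ldots$ are independent copies of a random variable $X$ with finite support, then
\begin{equation}\label{eqChernoff}
\lim_{N\to\infty}\mathbb{P}\big[X_1+\cdots+X_N\geq0\big]^{1/N} \;=\; \inf_{r\geq1}\,\mathbb{E}\big[r^X\big].
\end{equation}

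\begin{prop}\label{propTransfer}
Let $k\geq1$ and $x\leq z<y$. If $w=(\phi,q)$ is $(k+1,y)$-summable, then $f_v$ is $(k,z)$-summable for some $v\geq q$.
\end{prop}
\begin{proof}
A \emph{block} $\beta$ is a $k$-chain together with a good filling of its last forest. If $P$ is the word of the filling, put
$$
\hgt(\beta)=\hgt(P), \qquad \omega(\beta)=z^{|F_1|+\cdots+|F_{k-1}|}\,x^{|F_k|}\,\phi(P).
$$
Then $Z_k(f_v,z)=\sum_\beta\omega(\beta)\,v^{\hgt(\beta)}$. Suppose that this sum is infinite for every $v\geq q$. Let $\theta=z/y$ and $A=(1-\theta)^{-k}$.

We first find a finite set $\mathcal{B}$ of blocks such that
\begin{equation}\label{eqFinite}
\sum_{\beta\in\mathcal{B}}\omega(\beta)\,v^{\hgt(\beta)} \;>\; A+1 \qquad\text{for all } v\geq q.
\end{equation}
A single block of height $1$ achieves this for all $v$ beyond some $v_1$. Each point of $[q,v_1]$ has a neighbourhood on which some finite set of blocks achieves it. Compactness now gives $\mathcal{B}$.

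Call a tuple $(\beta_1,\ldots,\beta_N)\in\mathcal{B}^N$ \emph{positive} if $\hgt(\beta_1)+\cdots+\hgt(\beta_i)\geq0$ for all $i\leq N$. Let $Y_N$ be the sum of $\prod_i\omega(\beta_i)\,q^{\hgt(\beta_i)}$ over the positive tuples. Every tuple of non-negative total height has a cyclic shift that is positive: start just after a minimum of the partial sums. So $NY_N$ is at least the corresponding sum over all tuples of non-negative total height. Apply~\eqref{eqChernoff} to the height of a block chosen from $\mathcal{B}$ with probability proportional to $\omega(\beta)\,q^{\hgt(\beta)}$. By~\eqref{eqFinite}, we obtain
\begin{equation}\label{eqYLower}
\liminf_{N\to\infty}Y_N^{1/N} \;\geq\; A+1.
\end{equation}

Now choose $s\geq1$ such that every prefix of the word of every block in $\mathcal{B}$ has height greater than $-s$. Concatenate the blocks of a positive tuple, and let $P$ be the word of the resulting good filling. Then $0^sP$ is a forest word, so Proposition~\ref{propFilling} gives a $(k+1)$-chain. If its first $k$ forests have $n$ vertices in total, then, since $x\leq z$,
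$$
\big(q\,\phi(0)\big)^s\prod_i\omega(\beta_i)\,q^{\hgt(\beta_i)} \;\leq\; \theta^n\,y^n\,w(F_{k+1}).
$$
The tuple can be recovered from this chain and the sizes of the $kN$ forests in its blocks. These sizes sum to $n$, so the number of tuples giving the same chain is at most the coefficient of $t^n$ in $(1-t)^{-kN}$. That coefficient is at most $\theta^{-n}A^N$. Therefore
$$
Y_N \;\leq\; \big(q\,\phi(0)\big)^{-s}\,A^N\,Z_{k+1}(w,y),
$$
which contradicts~\eqref{eqYLower}.
\end{proof}

\section{Averaging over tight subtrees}\label{sectAverage}

The function $f_v$ depends on the whole shape of a forest. In this section we replace it by a weighting. Throughout, $w=(\phi,q)$ and $v\geq1$ are fixed.

Suppose that the root of a tree has $j\geq1$ children. In a filling, let $P_i$ be the word assigned to the $i$th child and $W_i$ the inner word of that child. The inner word of the root is $P_1W_1P_2W_2\cdots P_jW_j$. If $W_1,\ldots,W_j$ and $P_1P_2\cdots P_j$ are all forest words, then so is this. But a non-empty $W_i$ raises the height by at least one, and so leaves more freedom for the words that follow it.

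To record this, for $\varepsilon\in\{0,1\}^{j-1}$ let $D_j(\varepsilon)$ be the total value of $P_1P_2\cdots P_j$, summed over all tuples $(P_1,\ldots,P_j)$ such that
\begin{equation}\label{eqModel}
P_1\,0^{\varepsilon_1}\,P_2\,0^{\varepsilon_2}\cdots P_{j-1}\,0^{\varepsilon_{j-1}}\,P_j
\quad\text{is a forest word.}
\end{equation}
We have $D_j(\varepsilon)\geq1$, and $D_j$ is non-decreasing in each $\varepsilon_i$. If~\eqref{eqModel} holds, the $W_i$ are forest words, and $W_i$ is non-empty whenever $\varepsilon_i=1$, then comparing heights of prefixes shows that $P_1W_1\cdots P_jW_j$ is a forest word.

Given $0\leq\eta<1$, define $w'=(\phi',q')$ by
\begin{equation}\label{eqNew}
q'=B, \qquad \phi'(0)=x, \qquad \phi'(j)=x\,\mathbb{E}\big[D_j(\varepsilon)\big] \quad (j\geq1),
\end{equation}
where the $\varepsilon_i$ are independent and each equals $1$ with probability $\eta$. We write $\Phi'(t)=\sum_j\phi'(j)\,t^j$; the prime does not denote a derivative. For $\eta=0$, the sum $D_j$ counts the ways of cutting a forest into $j$ pieces, as in the count for strips in~\cite{BBEP}.

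\begin{prop}\label{propGF}
Let $t>0$ with $\Phi'(t)<\infty$, and put $\alpha=(1-\eta)\,t$. Then $\alpha<1$, and there is a $\tau$ with $0<\tau<1/v$ such that
$$
\Phi'(t) \;=\; x\left(1+\frac{t}{(1-\alpha)(1-v\tau)}\right),
\qquad
\tau \;=\; \frac{\Phi(\tau)+\eta\,t/v}{1-\alpha}.
$$
\end{prop}
\begin{proof}
In~\eqref{eqModel}, write a bar between $P_i$ and $P_{i+1}$ when $\varepsilon_i=0$, and mark the inserted letter $0$ when $\varepsilon_i=1$. Then $\sum_{j\geq1}t^{j-1}\,\mathbb{E}[D_j(\varepsilon)]$ enumerates forest words with some zeros marked and with any number of bars before, between and after the letters. A bar has weight $\alpha$, a marked zero has weight $\eta\,t/v$, an unmarked letter $i$ has weight $\phi(i)$, and there is a factor $v$ for each tree of the forest.

Each run of bars contributes $1/(1-\alpha)$. Attach to each letter the run that follows it, and let $\tau$ be the total weight of a single tree. Decomposing at the root gives the stated equation for $\tau$. The initial run of bars and the sequence of trees together contribute $1/\big((1-\alpha)(1-v\tau)\big)$. All the series involved converge, because $\Phi'(t)$ is finite.
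\end{proof}

A leaf always has an empty inner word, so for $\eta>0$ we cannot expect $w'(F)\leq f_v(F)$ for every forest. We show instead that this holds on average over suitable sets of chains. Let $C(t)=\frac12\big(1-\sqrt{1-4t}\big)$ be the generating function for trees, and put
\begin{equation}\label{eqEta}
G \;=\; \frac{1}{1-v\,C(x)},
\qquad
\eta^*(v) \;=\; 1-\frac{G\,C(x)}{C(xG)} \;=\; \frac{\sqrt{1-4x}-\sqrt{1-4xG}}{1+\sqrt{1-4x}} .
\end{equation}

\begin{prop}\label{propAverage}
Suppose that $f_v$ is $(k,z)$-summable, where $k\geq2$. Then $v\leq(1-4x)/C(x)$, so that $1<G\leq1/(4x)$. Moreover, if $0\leq\eta\leq\eta^*(v)$, then $w'$ is a $(k,z)$-summable weighting.
\end{prop}
\begin{proof}
For a set $\mathcal{T}$ of trees, define
$$
N(\mathcal{T})=\sum_{T\in\mathcal{T}}x^{|T|},
\qquad
A(\mathcal{T})=\sum_{T\in\mathcal{T}}x^{|T|}M(T),
\qquad
A'(\mathcal{T})=\sum_{T\in\mathcal{T}}\,\prod_{u\in T}\phi'(\deg u).
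$$
Let $\mathcal{U}$ be the set of all trees. Summability implies that $B$ and $A(\mathcal{U})$ are finite.

Since $\phi\geq x$, the total value of all forest words is at least $\sum_i(vC(x))^i$. Assigning an arbitrary forest word to each non-root vertex of a tree gives a good filling. Hence $vC(x)<1$ and
$$
M(T)\geq G^{|T|-1}, \qquad A(\mathcal{U})\geq C(xG)/G.
$$
As $A(\mathcal{U})$ is finite, we have $xG\leq\frac14$, which is the first assertion.

For a tree $S$, let $\mathcal{T}_S$ be the set of trees obtained by replacing each leaf of $S$ with an arbitrary tree. Thus $\mathcal{T}_S=\mathcal{U}$ if $S$ is a single vertex. We claim that
\begin{equation}\label{eqEmpty}
N(\mathcal{T}_S) \;\leq\; (1-\eta)\,A(\mathcal{T}_S) \qquad\text{for every } S.
\end{equation}
If $S$ is a single vertex, this follows from $N(\mathcal{U})=C(x)$ and the definition of $\eta^*$. Otherwise, $M(T)\geq G$ for all $T\in\mathcal{T}_S$, and it suffices to note that
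$$
\eta^*(v) \;\leq\; \frac{4x\,(G-1)}{\sqrt{1-4x}\,\big(1+\sqrt{1-4x}\big)} \;\leq\; 4x\,(G-1) \;\leq\; 1-\frac1G .
$$

Next, let $S_1,\ldots,S_j$ be trees, and abbreviate $N(\mathcal{T}_{S_i})$ and $A(\mathcal{T}_{S_i})$ to $N_i$ and $A_i$. Let $\mathcal{T}$ be the set of trees whose root has $j$ children, with $i$th principal subtree in $\mathcal{T}_{S_i}$. The fillings of the $i$th subtree with empty inner word contribute $N_i$ to $A_i$, and the others contribute $A_i-N_i$. By the observation following~\eqref{eqModel},
$$
A(\mathcal{T}) \;\geq\; x\,A_j\sum_{\varepsilon\in\{0,1\}^{j-1}}D_j(\varepsilon)\prod_{i<j}N_i^{\,1-\varepsilon_i}(A_i-N_i)^{\varepsilon_i}.
$$
The right side is $xA_1\cdots A_j$ times the expectation of $D_j(\varepsilon)$, where the $\varepsilon_i$ are independent and $\varepsilon_i=1$ with probability $1-N_i/A_i$. By~\eqref{eqEmpty}, these probabilities are at least $\eta$. Since $D_j$ is non-decreasing,
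\begin{equation}\label{eqRoot}
A(\mathcal{T}) \;\geq\; \phi'(j)\,A_1\cdots A_j .
\end{equation}
In particular each $\phi'(j)$ is finite, so $w'$ is a weighting.

Take every $S_i$ to be a single vertex and sum~\eqref{eqRoot} over $j$, to get $A(\mathcal{U})\geq\Phi'(A(\mathcal{U}))$. Now $A'(\mathcal{U})$ is the limit of the iterates of $\Phi'$ starting from $0$, so $A(\mathcal{U})\geq A'(\mathcal{U})$. Induction on $S$, using~\eqref{eqRoot}, then gives
\begin{equation}\label{eqCompare}
A(\mathcal{T}_S) \;\geq\; A'(\mathcal{T}_S) \qquad\text{for every } S.
\end{equation}

Finally, consider a $k$-chain. Call a subtree of $F_k$, consisting of a vertex and all its descendants, \emph{tight} if no vertex of $F_{k-1}$ lies between two of its vertices in the last interleaving. The maximal tight subtrees are disjoint and contain all the leaves. Contracting each of them to a leaf gives a $k$-chain whose only tight subtrees are leaves, which we call the \emph{skeleton}.

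Conversely, given a skeleton, replace each leaf of its last forest with an arbitrary tree, whose vertices are placed consecutively at the position of that leaf. The interleaving remains valid, because the vertex $b$ in~\eqref{eqForbidden} cannot belong to a tight subtree. Each chain with the given skeleton arises exactly once in this way.

So if the last forest of a skeleton has trees $S_1,\ldots,S_c$, then the sums of $f_v(F_k)$ and of $w'(F_k)$ over the chains with that skeleton are
$$
\prod_{i=1}^c B\,A(\mathcal{T}_{S_i})
\qquad\text{and}\qquad
\prod_{i=1}^c B\,A'(\mathcal{T}_{S_i})
$$
respectively. These chains all have the same $F_1,\ldots,F_{k-1}$. By~\eqref{eqCompare}, $Z_k(w',z)\leq Z_k(f_v,z)<\infty$.
\end{proof}

\section{The lower bound}\label{sectBound}

Propositions~\ref{propTransfer} and~\ref{propAverage} turn one summable weighting into another, with a value of $v\geq q$ that we do not control. We now give a quantity that increases whatever $v$ may be. Logarithms are natural, and $0\log0=0$. For $n,e>0$, let
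$$
I_\Phi(n,e) \;=\; \inf_{t>0}\,\big(n\log\Phi(t)-e\log t\big).
$$
This is greater than $-\infty$, because $\phi\geq x$. The \emph{potential} of a weighting $w=(\phi,q)$ is
$$
\LL(w) \;=\; 132\log q+I_\Phi(236,500)+I_\Phi(494,278)+I_\Phi(250,80).
$$
The constants describe a forest with $980$ vertices of three kinds, with the total degree of each kind prescribed. Vertices of the first kind are placed before roots of the preceding forest, those of the second kind before children of vertices of the first kind, and those of the third kind elsewhere. The constants come from an approximate optimisation, and the proof uses neither this interpretation nor their optimality.

\begin{prop}\label{propBounded}
If $\sum_F w(F)<\infty$, then $\LL(w)\leq10\log(1/x)$.
\end{prop}
\begin{proof}
Let $R=\sum_T\prod_{u\in T}\phi(\deg u)$, summed over all trees. Then $R=\Phi(R)\geq x$ and $qR<1$. Taking $t=R$ in each infimum gives $\LL(w)\leq132\log q+122\log R\leq-10\log R$.
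\end{proof}

Put $H(a,b)=(a+b)\log(a+b)-a\log a-b\log b$. The weighted inequality of arithmetic and geometric means says that, for $a,b\geq0$,
\begin{equation}\label{eqAM1}
(a+b)\log(X+Y) \;\geq\; a\log X+b\log Y+H(a,b).
\end{equation}
Taking $X=1-Y$, we get
\begin{equation}\label{eqAM2}
-a\log(1-Y) \;\geq\; b\log Y+H(a,b) \qquad (0<Y<1).
\end{equation}

\begin{prop}\label{propRow}
Let $w'$ be given by~\eqref{eqNew}. Let $n,e,m,n',e'$ be positive, with $m<n$ and $c=n'-e'>0$. Let $0\leq U<e-m$, with $U=0$ if $\eta=0$, and put $K=e-m-U$. Then
$$
I_{\Phi'}(n,e) \;\geq\; I_\Phi(n',e')+n\log x+c\log v+h,
$$
where
$$
h \;=\; H(m,n-m)+H(m,c+U)+H(n',U)+H(m+n'+U,K)+U\log\eta+K\log(1-\eta).
$$
\end{prop}
\begin{proof}
Take $t$ with $\Phi'(t)<\infty$, and let $\alpha$ and $\tau$ be as in Proposition~\ref{propGF}. Applying~\eqref{eqAM1} and~\eqref{eqAM2} alternately,
\begin{align*}
n\log\Phi'(t) &\geq n\log x+m\log t-m\log(1-\alpha)-m\log(1-v\tau)+H(m,n-m),\\
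-m\log(1-v\tau) &\geq (c+U)\log v+(n'+U)\log\tau-e'\log\tau+H(m,c+U),\\
(n'+U)\log\tau &\geq n'\log\Phi(\tau)+U\log(\eta\,t/v)-(n'+U)\log(1-\alpha)+H(n',U),\\
-(m+n'+U)\log(1-\alpha) &\geq K\log\big((1-\eta)\,t\big)+H(m+n'+U,K).
\end{align*}
Adding these, and using $m+U+K=e$, gives
$$
n\log\Phi'(t)-e\log t \;\geq\; n'\log\Phi(\tau)-e'\log\tau+n\log x+c\log v+h.
$$
The first two terms on the right sum to at least $I_\Phi(n',e')$.
\end{proof}

We apply Proposition~\ref{propRow} three times, for $0\leq\eta\leq\frac18$, with the following parameters. The last two columns give the values of $h$ at the ends of this range, rounded down.
$$
\begin{array}{rrrrrr|rr}
n & e & m & n' & e' & U & h\text{ at }\eta=0 & h\text{ at }\eta=\tfrac18\\ \hline
236 & 500 & 140 & 494 & 278 & 432\,\eta & 1048.772 & 1059.571\\
494 & 278 & 170 & 200 & 64 & 128\,\eta & 783.623 & 786.291\\
250 & 80 & 59 & 50 & 16 & 24\,\eta & 255.154 & 255.772
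\end{array}
$$
Let $E(\eta)$ be the sum of the three values of $h$ and of $H(132,236)=240.180\ldots$. Then
\begin{equation}\label{eqEnds}
E(0)>2327.72, \qquad E(\tfrac18)>2341.81 .
\end{equation}

In each row, $h$ is a continuous concave function of $\eta$. Indeed, $U$ is proportional to $\eta$, so up to an affine function of $\eta$ it equals
$$
\big(H(m,c+U)-H(m,n'+U)\big)\;-\;K\log\frac{K}{1-\eta}.
$$
The first term has second derivative $\frac{m}{(n'+U)(m+n'+U)}-\frac{m}{(c+U)(m+c+U)}$ with respect to $U$, which is negative because $c<n'$. The second term is concave because $(a,b)\mapsto a\log(a/b)$ is convex. Hence, by~\eqref{eqEnds},
\begin{equation}\label{eqChord}
E(\eta) \;\geq\; 2327.72+112\,\eta \qquad (0\leq\eta\leq\tfrac18).
\end{equation}

\begin{prop}\label{propIncrease}
Let $k\geq2$ and $x\leq z<y$. If $w$ is a $(k+1,y)$-summable weighting, then there is a $(k,z)$-summable weighting $w'$ with $\LL(w')\geq\LL(w)+0.08$.
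\end{prop}
\begin{proof}
Take $v\geq q$ from Proposition~\ref{propTransfer}, and define $w'$ by~\eqref{eqNew} with $\eta=\min\big(\eta^*(v),\frac18\big)$. By Proposition~\ref{propAverage}, $w'$ is a $(k,z)$-summable weighting. Also, since $C(x)=0.104234\ldots$,
$$
1\;\leq\; v\;\leq\;(1-4x)/C(x)\;<\;6.02 .
$$
As $q'=B$ is finite, \eqref{eqB} and~\eqref{eqAM2} give
\begin{align*}
132\log q' &\;\geq\; 236\log\big(v\,\Phi(1/v)\big)+H(132,236)\\
&\;\geq\; I_\Phi(236,500)-264\log v+H(132,236).
\end{align*}
Add to this the three instances of Proposition~\ref{propRow}. By homogeneity, $I_\Phi(200,64)+I_\Phi(50,16)=I_\Phi(250,80)$. The coefficient of $\log v$ is $-264+216+136+34=122$. Since $q\leq v$, we obtain
\begin{equation}\label{eqGain}
\LL(w')-\LL(w) \;\geq\; E(\eta)-10\log v-980\log(1/x).
\end{equation}
Here $\log(1/x)=2.371185\ldots$, so $980\log(1/x)<2323.77$.

If $\eta=\frac18$, then by~\eqref{eqEnds},
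$$
E(\eta)-10\log v \;>\; 2341.81-10\log6.02 \;>\; 2323.85 .
$$

Otherwise $\eta=\eta^*(v)$. By~\eqref{eqEta}, $\eta^*$ is an increasing convex function of $G$, and $G$ is a convex function of $\log v$. So $\eta^*$ is a convex function of $\log v$, with derivative
$$
\frac{2x\,G\,(G-1)}{\sqrt{1-4xG}\,\big(1+\sqrt{1-4x}\big)} .
$$
At $v=2.82$ we have $\log v=1.03673\ldots$, $G=1.41631\ldots$ and $\eta^*=0.05872\ldots$, and the derivative is $0.08955\ldots$. The tangent line there shows that $\eta^*(v)\geq0.0895\log v-0.0342$ for all admissible $v\geq1$. By~\eqref{eqChord},
$$
E(\eta)-10\log v \;\geq\; 2327.72-3.8304+0.024\log v \;>\; 2323.85 .
$$
In both cases, the right side of~\eqref{eqGain} exceeds $0.08$.
\end{proof}

\begin{mainthm}
$\gr(\av(1324)) > 10.71$.
\end{mainthm}
\begin{proof}
Suppose that $\gr(\av(1324))<1/x$, and choose $y_0$ with $x<y_0<1/\gr(\av(1324))$. Let $w_0$ be the weighting with $q=1$ and $\phi(j)=x$ for all $j$. Its potential is finite. By Proposition~\ref{propChains}, for every $k$,
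$$
Z_k(w_0,y_0) \;\leq\; \sum_{n\geq0}(n+1)^k\,S_n\,y_0^{\,n} \;<\; \infty .
$$
Given $r\geq1$, choose $y_0>y_1>\cdots>y_r>x$. Starting from the $(r+2,y_0)$-summable weighting $w_0$, apply Proposition~\ref{propIncrease} $r$ times. This produces a $(2,y_r)$-summable weighting $w_r$ with
$$
\LL(w_r) \;\geq\; \LL(w_0)+0.08\,r .
$$
For large $r$, this contradicts Proposition~\ref{propBounded}. Hence $\gr(\av(1324))\geq1/x>10.71$.
\end{proof}

The main simplification in the argument is made in Section~\ref{sectAverage}. An inner word can have large height, but we use at most one unit of it, and only with a probability $\eta$ that can be guaranteed for a tight subtree. A weight that recorded more about a vertex than its degree could use more, although the letters of a word would then no longer be weighted independently.

\begin{question}
Suppose that the weight of a vertex is allowed to depend on the shape of its subtree down to depth $d$. Do the best lower bounds obtainable by iterating such weights converge to $\gr(\av(1324))$ as $d$ tends to infinity?
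\end{question}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AERWZ}
M.~H. Albert, M.~Elder, A.~Rechnitzer, P.~Westcott and M.~Zabrocki.
On the Stanley--Wilf limit of 4231-avoiding permutations and a conjecture of Arratia.
\emph{Adv. in Appl. Math.}, 36:96--105, 2006.

\bibitem{Arratia}
R.~Arratia.
On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern.
\emph{Electron. J. Combin.}, 6:N1, 1999.

\bibitem{Bevan}
D.~Bevan.
Permutations avoiding 1324 and patterns in {\L}ukasiewicz paths.
\emph{J. London Math. Soc.}, 92:105--122, 2015. arXiv:1406.2890.

\bibitem{BBEP}
D.~Bevan, R.~Brignall, A.~Elvey Price and J.~Pantone.
A structural characterisation of $\av(1324)$ and new bounds on its growth rate.
\emph{European J. Combin.}, 88:103115, 2020.

\bibitem{Bona}
M.~B\'ona.
A new record for 1324-avoiding permutations.
\emph{Eur. J. Math.}, 1:198--206, 2015.

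\bibitem{BEGM}
A.~Bostan, A.~Elvey Price, A.~J. Guttmann and J.-M. Maillard.
Stieltjes moment sequences for pattern-avoiding permutations.
\emph{Electron. J. Combin.}, 27(4):P4.20, 2020.

\bibitem{Brignall}
R.~Brignall.
Shuffle automata and the growth of 1324-avoiding permutations.
arXiv:2610.02535, 2026.

\bibitem{Chernoff}
H.~Chernoff.
A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations.
\emph{Ann. Math. Statist.}, 23:493--507, 1952.

\bibitem{CJS}
A.~Claesson, V.~Jel\'inek and E.~Steingr\'imsson.
Upper bounds for the Stanley--Wilf limit of 1324 and other layered patterns.
\emph{J. Combin. Theory Ser. A}, 119:1680--1691, 2012.

\bibitem{CGZ}
A.~R. Conway, A.~J. Guttmann and P.~Zinn-Justin.
1324-avoiding permutations revisited.
\emph{Adv. in Appl. Math.}, 96:312--333, 2018.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick.
\emph{Analytic Combinatorics}.
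Cambridge University Press, 2009.

\bibitem{Franklin}
A.~F. Frankl\'in.
Pattern avoiding permutations as walks.
arXiv:2512.19462, 2025.

\bibitem{MT}
A.~Marcus and G.~Tardos.
Excluded permutation matrices and the Stanley--Wilf conjecture.
\emph{J. Combin. Theory Ser. A}, 107:153--160, 2004.

\bibitem{Norton}
C.~C. Norton.
A new lower bound for the growth rate of $\av(1324)$.
arXiv:2608.20292, version of September 2026.

\end{thebibliography}
}

\end{document}
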